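\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\VMO}{\mathrm{VMO}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
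\allowdisplaybreaks

\begin{document}

\title[The range of fractional Schauder estimates]{The exact range of Schauder estimates for fractional elliptic equations in nondivergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-a^{ij}(x)\partial_{ij}$ be uniformly elliptic with bounded measurable coefficients, and let $0<s<1$. For $\alpha>0$ and $\alpha+2s<2$, we show that the interior Schauder estimate from $C^\alpha$ to $C^{\alpha+2s}$ holds for $L^su=f$ if and only if $\alpha+2s$ is strictly less than a critical exponent determined by the solutions of $Lh=0$. For $\VMO$ coefficients this exponent is $2$, and the estimate of order $2<\alpha+2s<3$ holds if and only if $a^{ij}\in C^{\alpha+2s-2}$. At order $2$ it holds when the mean oscillation of $a^{ij}$ is $o(1/|\log r|)$ and can fail when it is $O(1/|\log r|)$. We also prove global estimates, which make $L^s$ an isomorphism between H\"older--Zygmund spaces, and characterize those of order less than one in Lipschitz domains.
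\end{abstract}

\maketitle

\section{Introduction}

We find necessary and sufficient conditions for Schauder estimates to hold for the nonlocal problem
\begin{equation}\label{eq:main}
\begin{cases}
L^su=(-a^{ij}(x)\partial_{ij})^su=f&\hbox{in}~\Omega\\
u=0&\hbox{on}~\partial\Omega.
\end{cases}
\end{equation}
Throughout, $0<s<1$, the bounded domain $\Omega\subset\R^n$ satisfies a uniform exterior cone condition, and the symmetric matrix $a=(a^{ij})$ is measurable with
\begin{equation}\label{eq:ell}
\lambda I\le a(x)\le\Lambda I,\qquad 0<\lambda\le\Lambda.
\end{equation}

Problem \eqref{eq:main} describes a diffusion in a heterogeneous medium that is run with a stable random clock. It also appears in the Signorini problem and in the study of fractional Monge--Amp\`ere equations. These applications are discussed by Stinga and Vaughan in \cite{SV1}, where the Harnack inequality is proved. In \cite[Theorem 1.1]{SV2}, the same authors showed that if $a$ is continuous, $0<\alpha<1$, and $f\in C^{0,\alpha}(\Omega)$ vanishes on $\partial\Omega$, then $u$ is locally of class $C^{\alpha+2s}$. They require $\alpha+2s\neq1,2$, and $a\in C^{0,\alpha+2s-2}$ when $\alpha+2s>2$. This leaves open what is really needed of the coefficients, what happens at the integer orders, and whether the estimates extend to the boundary.

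Let us first explain the meaning of \eqref{eq:main}. For measurable coefficients, the limits of solutions to regularized Dirichlet problems need not be unique \cite{Nad}. We therefore fix \emph{any} Green operator $G$ that is a limit of Green operators for smooth coefficients, and let $L=G^{-1}$ on $\D=G(L^\infty(\Omega))$. For $f\in L^\infty(\Omega)$, the solution of \eqref{eq:main} is given by Balakrishnan's formula \cite{Bal},
\begin{equation}\label{eq:bal}
u=L^{-s}f=c_s\int_0^\infty\mu^{-s}(\mu+L)^{-1}f\,d\mu,\qquad c_s=\frac{\sin\pi s}{\pi}.
\end{equation}
In the setting of \cite{SV2}, $G$ is unique and $u$ is the solution considered there. See Section \ref{sec:operators}.

Write $\Omega_r(x)=\Omega\cap B_r(x)$, and let $E(u;D)$ be the distance in $L^\infty(D)$ from $u$ to the affine functions. We call $h$ \textbf{$L$-harmonic} in an open set $D\subset\Omega$ if $h\in\D$ and $Lh=0$ a.e.\ in $D$.

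\begin{defn}[Critical exponent]
For $x_0\in\overline\Omega$, let $\gamma_L(x_0)$ be the supremum of all $\gamma\in[0,2]$ for which there are $N,R_0>0$ such that
\begin{equation}\label{eq:H}
E(h;\Omega_r(x))\le N\Big(\frac rR\Big)^\gamma\|h\|_{L^\infty(\Omega_R(x))}
\end{equation}
for all $x\in\overline\Omega$ in a neighborhood of $x_0$, all $0<r\le R\le R_0$, and all $h$ that are $L$-harmonic in $\Omega_R(x)$.
\end{defn}

The function $\gamma_L$ is lower semicontinuous and does not involve $s$. We denote by $\Z^\sigma$ the H\"older--Zygmund space of order $\sigma>0$, which is the usual H\"older space unless $\sigma$ is an integer, and we set $\Z^0=L^\infty$. Our main result is the following.

\begin{thm}[Interior Schauder estimates]\label{thm:interior}
Let $x_0\in\Omega$, $\alpha>0$ and $\alpha+2s<2$. The following are equivalent.
\begin{enumerate}[$(a)$]
\item $\alpha+2s<\gamma_L(x_0)$.
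\item For every sufficiently small $\rho>0$ there is $C>0$ such that, whenever $f\in L^\infty(\Omega)\cap\Z^\alpha(B_{4\rho}(x_0))$, the solution of \eqref{eq:main} satisfies
\[
\|u\|_{\Z^{\alpha+2s}(B_\rho(x_0))}\le C\big(\|u\|_{L^\infty(\Omega)}+\|f\|_{\Z^\alpha(B_{4\rho}(x_0))}\big).
\]
\item For every $f\in\Z^\alpha(\R^n)$ with compact support in $\Omega$, the solution of \eqref{eq:main} is of class $\Z^{\alpha+2s}$ in some ball centered at $x_0$.
\end{enumerate}
The implication $(a)\Rightarrow(b)$ also holds for $\alpha=0$. The constant $C$ depends only on $n,s,\alpha,\lambda,\Lambda,\Omega,\rho$ and on a triple $\gamma>\alpha+2s$, $N$, $R_0$ for which \eqref{eq:H} holds in $B_\rho(x_0)$.
\end{thm}

Thus $\{x\in\Omega:\gamma_L(x)>\alpha+2s\}$ is exactly the set where Schauder regularity holds. In particular, the estimate always fails at a critical exponent $\alpha+2s=\gamma_L(x_0)<2$. Known results for second order equations bound $\gamma_L$ from below and give the next statement.

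\begin{cor}\label{cor:examples}
Let $x_0\in\Omega$ and $\alpha\ge0$. There is $\gamma_0=\gamma_0(n,\lambda,\Lambda)\in(0,1)$ such that $(b)$ holds in each of the following cases.
\begin{enumerate}[$(1)$]
\item $a$ is measurable and $\alpha+2s<\gamma_0$.
\item $a$ is measurable, $n=2$ and $\alpha+2s<1+\gamma_0$.
\item $\alpha+2s<2$ and, near $x_0$, $a$ is $\VMO$, or only measurable in $x_1$ and $\VMO$ in the other variables.
\end{enumerate}
\end{cor}

Case (3) contains parts (1) and (2) of \cite[Theorem 1.1]{SV2}, together with the missing order $\alpha+2s=1$. Away from $x_0$ we only ask that $f$ be bounded, and the bound does not enter the estimate. By case (2), part (1) of that theorem needs no regularity of the coefficients in the plane. Part (2) is false for general measurable coefficients, see Remark \ref{rem:example}.

The next theorem treats the orders from two on. Here $\omega$ is the modulus of mean oscillation of $a$ near $x_0$, defined in \eqref{eq:omega}.

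\begin{thm}[Estimates of order two and above]\label{thm:second}
Let $0<\alpha<2$ and assume that $a$ is $\VMO$ near $x_0\in\Omega$. Let $(b)$ and $(c)$ be the statements in Theorem \ref{thm:interior}.
\begin{enumerate}[$(1)$]
\item If $2<\alpha+2s<3$, then each of $(b)$ and $(c)$ holds if and only if $a$ agrees a.e.\ near $x_0$ with a function of class $C^{0,\alpha+2s-2}$.
\item If $\alpha+2s=2$ and $\omega(r)=o(1/|\log r|)$ as $r\to0$, then $(b)$ holds.
\item If $n\ge2$, there are a ball $\Omega$ centered at $0$ and coefficients with modulus of continuity $O(1/|\log r|)$ with the following property. For each $s$, there is $f\in\Z^{2-2s}(\Omega)$, vanishing on $\partial\Omega$, such that $L^{-s}f$ is not of class $\Z^2$ near $0$.
\end{enumerate}
\end{thm}

So the H\"older condition in part (3) of \cite[Theorem 1.1]{SV2} is necessary for each individual operator, and that theorem does not extend to $\alpha+2s=2$, even in the Zygmund class.

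For the global result, let $\Z^\sigma_0(\Omega)$ consist of the functions in $\Z^\sigma(\Omega)$ that vanish on $\partial\Omega$.

\begin{thm}[Global Schauder estimates]\label{thm:global}
Let $\Omega$ be a Lipschitz domain, $\alpha\ge0$ and $\alpha+2s<2$. Assume one of the following.
\begin{enumerate}[$(1)$]
\item $\alpha+2s<\min_{\overline\Omega}\gamma_L$.
\item $a\in\VMO(\R^n)$, $\partial\Omega\in C^1$ and $\alpha+2s<1$.
\item $a\in\VMO(\R^n)$, $\partial\Omega\in C^{1,\tau}$ for some $0<\tau<1$, and $\alpha+2s\le1+\tau$.
\end{enumerate}
Then $L^{-s}:\Z_0^\alpha(\Omega)\to\Z_0^{\alpha+2s}(\Omega)$ is an isomorphism if $\alpha>0$, and $L^{-s}:L^\infty(\Omega)\to\Z_0^{2s}(\Omega)$ is bounded if $\alpha=0$.

Conversely, if $\Omega$ is Lipschitz, $\alpha>0$, $\alpha+2s<1$, and $L^{-s}$ maps $\Z^\alpha_0(\Omega)$ into $\Z_0^{\alpha+2s}(\Omega)$, then $(1)$ holds.
\end{thm}

No converse at the boundary is claimed for $\alpha+2s\ge1$.

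The closest earlier work is \cite{SV2}. For operators in divergence form, interior and boundary Schauder estimates are due to Caffarelli--Stinga \cite{CS}. Grubb \cite{Grubb} derives global H\"older regularity, with an arbitrarily small loss, from the $L^p$ functional calculus. Such a calculus for nondivergence operators with $\VMO$ coefficients was constructed by Duong--Yan \cite{DY}. When $a$ is uniformly continuous and $\partial\Omega\in C^2$, the isomorphism in Theorem \ref{thm:global} should be regarded as known: it follows from Komatsu's theory \cite{Kom2} and the description of the interpolation spaces of $L$ in \cite[Chapter 3]{Lun}. Schauder estimates have also been deduced from smoothing properties of semigroups in \cite{Kuhn,LR}. All of these results give sufficient conditions on the operator. We are not aware of an earlier necessary condition on the coefficients for \eqref{eq:main}. In spirit, Theorem \ref{thm:interior} is related to the theorems of Auscher \cite{Aus} and Shen \cite{Shen}, which characterize heat kernel and Riesz transform bounds in divergence form through the regularity of null solutions.

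Our proofs do not use the extension problem. For sufficiency, the maximum principle applied inside \eqref{eq:bal} shows that, in each ball of radius $t$, the solution $u$ is within $Ct^{\alpha+2s}$ of an $L$-harmonic function. This is a local version of Komatsu's principle that $L^{-s}$ shifts the real interpolation spaces of $L$. We then add up the successive corrections, as in Wang's version \cite{Wang} of Caffarelli's method \cite{Caf}.

Necessity is harder, because we must write an $L$-harmonic function $h$ as $L^{-s}f$ with $f$ regular. There are two obstacles. First, multiplying $h$ by a cutoff function produces the term $\nabla h$, which we cannot control. We cut $h$ off by solving a semilinear equation with a dead core instead, a phenomenon familiar from reaction--diffusion problems \cite{BSS}. Second, the resulting $f$ is only known to be as regular as $L$-harmonic functions are, so the hypothesis does not apply to it at first. A bootstrap that starts from the Krylov--Safonov exponent overcomes this and gives $\gamma_L(x_0)\ge\alpha+2s$. The strict inequality comes from superposing many scales and averaging as in the proof of Datko's stability theorem \cite{Datko}.

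Sections \ref{sec:operators} and \ref{sec:spaces} introduce the operators and the function spaces. Section \ref{sec:harmonic} contains the results on $L$-harmonic functions, and Section \ref{sec:approx} the approximation lemma. Theorems \ref{thm:interior}, \ref{thm:second} and \ref{thm:global} are proved in Sections \ref{sec:interior}, \ref{sec:second} and \ref{sec:global}, respectively.

\section{Fractional power operators with measurable coefficients}\label{sec:operators}

In this section we construct $L$ and $L^{-s}$ and record the consequences of the maximum principle that we need. For $n=1$, the results quoted from second order theory are elementary.

\begin{notation}
The following conventions are used in the rest of the paper.
\begin{itemize}
\item $\beta=\alpha+2s$.
\item $\|\cdot\|_D$ is the norm of $L^\infty(D)$, and $\|\cdot\|$ is the supremum norm over the whole domain of a function.
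\item $C_0(\Omega)$ is the space of functions in $C(\overline\Omega)$ that vanish on $\partial\Omega$.
\item $\LL\phi=-a^{ij}\partial_{ij}\phi$ is computed pointwise a.e., for $\phi\in W^{2,n}_{\loc}$.
\end{itemize}
\end{notation}

\subsection{Green operators}

Let $a_k$ be smooth symmetric matrices on $\R^n$ that satisfy \eqref{eq:ell} and converge to $a$ a.e.\ in $\Omega$. For $g\in L^n(\Omega)$, the equation $-a_k^{ij}\partial_{ij}v=g$ has a unique solution $v=G^{(k)}g\in W^{2,n}_{\loc}(\Omega)\cap C_0(\Omega)$. The operators $G^{(k)}$ are uniformly bounded from $L^n(\Omega)$ into a fixed H\"older space on $\overline\Omega$, see \cite[Theorems 9.1 and 9.30, Corollary 9.29]{GT}. Along a subsequence, $G^{(k)}g\to Gg$ uniformly for every $g$, and $G:L^n(\Omega)\to C_0(\Omega)$ is compact. We fix one such limit $G$. The functions $Gg$ are good solutions in the sense of \cite{CEF}.

\begin{lem}\label{lem:ABP}
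Let $g\in L^\infty(\Omega)$ and $v=Gg$. Let $D\subset\Omega$ be open and $\phi\in W^{2,n}_{\loc}(D)\cap C(\overline D)$.
\begin{enumerate}[$(1)$]
\item $\sup_D(v-\phi)\le\sup_{\partial D}(v-\phi)+C\diam(D)\|(g-\LL\phi)^+\|_{L^n(D)}$.
\item If $v\le\phi$ on $\partial D$ and $g\le\LL\phi$ a.e.\ in $D\cap\{v>\phi\}$, then $v\le\phi$ in $D$.
\item If $v\in W^{2,n}_{\loc}(D)$, then $\LL v=g$ a.e.\ in $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply the Alexandroff--Bakelman--Pucci (ABP) estimate \cite[Theorem 9.1]{GT} to $G^{(k)}g-\phi$ in $D'\subset\subset D$, and note that $-a_k^{ij}\partial_{ij}\phi\to\LL\phi$ in $L^n(D')$. Letting $k\to\infty$ and then $D'\uparrow D$ gives (1). Part (2) is (1) on $D\cap\{v>\phi\}$.

For (3), suppose that $e=g-\LL v$ is negative at an $L^n$-Lebesgue point $x$. Use (1) in $B_r(x)$ with $\phi(y)=v(y)-\eps(r^2-|y-x|^2)$ and $\eps=|e(x)|/(2n\Lambda)$. This gives $\eps r^2\le Cr\|e-e(x)\|_{L^n(B_r(x))}=o(r^2)$, which is absurd. The same argument applies to $-v$.
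\end{proof}

By (3), $G$ is injective on $L^\infty(\Omega)$. Hence $L=G^{-1}$ is well defined on $\D=G(L^\infty(\Omega))$, which is a Banach space with norm $\|Lv\|$. By (1) with $D=\Omega$,
\begin{equation}\label{eq:strong}
\phi\in W^{2,n}_{\loc}(\Omega)\cap C_0(\Omega),\quad\LL\phi\in L^\infty(\Omega)\qquad\Longrightarrow\qquad\phi\in\D,\quad L\phi=\LL\phi.
\end{equation}
We refer to Lemma \ref{lem:ABP}(2) as the comparison principle.

The Krylov--Safonov estimates \cite[Theorems 9.20 and 9.22, Corollaries 9.24 and 9.28]{GT} pass to uniform limits. Thus, for $v\in\D$, $x\in\overline\Omega$ and $0<r\le R\le1$,
\begin{equation}\label{eq:KS}
\osc_{\Omega_r(x)}v\le C\Big(\frac rR\Big)^{\gamma_1}\big(\|v\|_{\Omega_R(x)}+R^2\|Lv\|_{\Omega_R(x)}\big).
\end{equation}
Here $C$ and $\gamma_1>0$ depend only on $n,\lambda,\Lambda$ and, unless $B_R(x)\subset\Omega$, on the exterior cone. Moreover, if $v\le m$ in $B_{4r}(x)\subset\Omega$ for a constant $m$, then
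\begin{equation}\label{eq:harnack}
\sup_{B_r(x)}(m-v)\le C\Big(\inf_{B_r(x)}(m-v)+r\|Lv\|_{L^n(B_{4r}(x))}\Big).
\end{equation}

\subsection{Coefficients with vanishing mean oscillation}

Let $a$ be symmetric and satisfy \eqref{eq:ell} on all of $\R^n$, and let $(a)_B$ be its average on $B$. We write $a\in\VMO(\R^n)$ if
\begin{equation}\label{eq:omega}
\omega(r):=\sup_{x\in\R^n,\,t\le r}\fint_{B_t(x)}|a-(a)_{B_t(x)}|\to0\quad\hbox{as}~r\to0.
\end{equation}
By the John--Nirenberg inequality, the corresponding $L^p$ averages are at most $C_p\omega(r)$. The larger class $\VMO_{x'}$, of coefficients measurable in $x_1$ and $\VMO$ in $x'=(x_2,\dots,x_n)$, is defined by
\[
\lim_{r\to0}\sup_{x\in\R^n}\fint_{x_1-r}^{x_1+r}\fint_{B_r'(x')}\fint_{B_r'(x')}|a(t,y')-a(t,z')|\,dy'\,dz'\,dt=0.
\]
We say that $a$ is in one of these classes near $x_0$ if it agrees near $x_0$ with a member of the class. Continuous coefficients are $\VMO$ near each point of $\Omega$.

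For $a\in\VMO_{x'}$ and $2<p<\infty$, Kim--Krylov \cite{KK} proved that $\|D^2w\|_{L^p}\le C(\|\LL w\|_{L^p}+\|w\|_{L^p})$ for $w\in W^{2,p}(\R^n)$. See \cite{CFL} for $\VMO$ coefficients. The usual localization and scaling give
\begin{equation}\label{eq:W2p}
\Big(\fint_{B_{r/2}}|D^2w|^p\Big)^{1/p}\le Cr^{-2}\|w\|_{B_r}+C\Big(\fint_{B_r}|\LL w|^p\Big)^{1/p}
\end{equation}
for concentric balls with $r\le1$ and $w\in W^{2,p}_{\loc}(B_r)$. The constant depends only on $n,p,\lambda,\Lambda$ and the oscillation modulus.

\begin{lem}\label{lem:W2p}
If $a$ agrees with a member of $\VMO_{x'}$ in a ball $B\subset\subset\Omega$, then $\D\subset W^{2,p}_{\loc}(B)$ for all $p<\infty$.
\end{lem}

\begin{proof}
Given $v\in\D$, solve the Dirichlet problem in $B$ with mollified coefficients, right hand side $Lv$ and boundary values $v$. The solutions are bounded in $W^{2,p}_{\loc}(B)$ by \eqref{eq:W2p}, and equicontinuous on $\overline B$ by \cite[Corollary 9.28]{GT}. Any limit $\phi$ solves $\LL\phi=Lv$ in $B$ with $\phi=v$ on $\partial B$. By Lemma \ref{lem:ABP}(1), $v=\phi$.
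\end{proof}

\subsection{Resolvents and fractional powers}

If $0\le V\in L^\infty(\Omega)$, then $w\mapsto w+G(Vw)$ is a compact perturbation of the identity on $C_0(\Omega)$, and it is injective by comparison. Therefore $L+V:\D\to L^\infty(\Omega)$ is invertible. For $\mu\ge0$, put $G_\mu=(\mu+L)^{-1}$. Comparison with constants and the identity $G_\mu=G-\mu G_\mu G$ give
\begin{equation}\label{eq:res}
\mu\|G_\mu g\|\le\|g\|,\qquad\|LG_\mu g\|\le2\|g\|,\qquad\|G_\mu g\|\le2\|Gg\|\le C\|g\|_{L^n(\Omega)}.
\end{equation}
Hence \eqref{eq:bal} converges in operator norm and defines a compact operator $L^{-s}:L^\infty(\Omega)\to C_0(\Omega)$. In particular, there is a nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that
\begin{equation}\label{eq:modulus}
\osc_{\Omega_r(x)}L^{-s}g\le\varpi(r)\|g\|\qquad\hbox{for all}~x\in\overline\Omega,~r>0.
\end{equation}

For $\phi\in C_c^\infty(\Omega)$ we have $\mu G_\mu\phi=\phi-G_\mu L\phi\to\phi$ as $\mu\to\infty$. By the Hille--Yosida theorem, the restriction of $-L$ to $G(C_0(\Omega))$ generates a contraction semigroup on $C_0(\Omega)$. The associated fractional power $L^s$ is the inverse of \eqref{eq:bal} on $C_0(\Omega)$, and the powers are additive, see \cite{BBW,Kom1}. Thus, writing $L^{s-1}=L^{-(1-s)}$,
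\begin{equation}\label{eq:add}
L^{-s}L^{s-1}=L^{s-1}L^{-s}=G.
\end{equation}
This identity extends from $C_0(\Omega)$ to $L^\infty(\Omega)$, because $G$ is injective and commutes with these operators. If $a\in C(\Omega)$, then Lemma \ref{lem:W2p} and \eqref{eq:strong} show that $G(C_0(\Omega))$ is the domain of $L$ used in \cite{SV2}. In that case, $u\in\Dom(L^s)$ and $L^su=f$ mean exactly that $f\in C_0(\Omega)$ and $u=L^{-s}f$.

\begin{lem}\label{lem:decay}
Let $w\in\D$, $\phi\in C^2(\R^n)$, $x\in\Omega$, $\mu,\rho>0$ and $A\ge0$. Suppose that $|(\mu+L)w-(\mu+\LL)\phi|\le\mu A$ in $\Omega_\rho(x)$ and $|\phi|\le A$ on $\partial\Omega\cap B_\rho(x)$. Then
\[
|w(x)-\phi(x)|\le A+2ne^{-\rho\sqrt{\mu/(n\Lambda)}}\|w-\phi\|_{\Omega_\rho(x)}.
\]
\end{lem}

\begin{proof}
The function $\Psi(y)=2e^{-\rho\sqrt{\mu/(n\Lambda)}}\sum_{i}\cosh(\sqrt{\mu/\Lambda}\,(y_i-x_i))$ satisfies $(\mu+\LL)\Psi\ge0$, and $\Psi\ge1$ on $\partial B_\rho(x)$. Compare $w$ with $\phi\pm(A+\|w-\phi\|_{\Omega_\rho(x)}\Psi)$ in $\Omega_\rho(x)$.
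\end{proof}

\begin{lem}\label{lem:osc}
If $B_{4\rho}(x)\subset\Omega$ and $g\in L^\infty(\Omega)$ vanishes outside $B_\rho(x)$, then
\[
\osc_{B_\rho(x)}Gg\le C\rho\|g\|_{L^n(\Omega)}\qquad\hbox{and}\qquad\osc_{B_\rho(x)}L^{-s}g\le C\rho^{2s}\|g\|.
\]
\end{lem}

\begin{proof}
Let $z=G_\mu g$ with $\mu\ge0$. By comparison in $\Omega\setminus\overline{B_\rho(x)}$, the maximum $m$ of $|z|$ is attained in $\overline{B_\rho(x)}$. Changing sign if necessary, $m-z$ is nonnegative and vanishes at a point of this ball. By \eqref{eq:harnack}, $\osc_{B_\rho(x)}z\le C\rho\|Lz\|_{L^n(B_{4\rho}(x))}$. For $\mu=0$ this is the first estimate. For $\mu>0$, together with \eqref{eq:res}, it gives $\osc_{B_\rho(x)}z\le C\min\{\rho^2,\mu^{-1}\}\|g\|$. Now integrate against $\mu^{-s}\,d\mu$.
\end{proof}

\section{H\"older--Zygmund setting}\label{sec:spaces}

For $0<\sigma<2$ and a bounded continuous function $u$ on an open set $D$, let
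\[
[u]_{\sigma;D}=\sup_{x\in D,\,r>0}r^{-\sigma}E(u;D\cap B_r(x)),\qquad\|u\|_{\Z^\sigma(D)}=\|u\|_D+[u]_{\sigma;D}.
\]
For $2\le\sigma<3$, replace $E$ by the distance $E_2$ to the polynomials of degree at most two. We omit $D$ when $D=\R^n$. It is classical that $\Z^\sigma(\R^n)=B^\sigma_{\infty,\infty}(\R^n)$ and that, for a bounded Lipschitz domain $D$, each $u\in\Z^\sigma(D)$ has an extension to $\R^n$ of comparable norm. If $\sigma$ is not an integer, then $\Z^\sigma(D)=C^{k,\sigma-k}(\overline D)$ with $k=\lfloor\sigma\rfloor$. See \cite{DS,JW}.

Fix an even, nonnegative $\varphi\in C_c^\infty(B_1)$ with integral one, and let $\varphi_t=t^{-n}\varphi(\cdot/t)$. Convolution with $\varphi_t$ fixes affine functions. Hence, for $0<\sigma\le\sigma'<2$,
\begin{equation}\label{eq:moll}
\|g-g*\varphi_t\|+t^2\|D^2(g*\varphi_t)\|+t^{\sigma'}[g*\varphi_t]_{\sigma'}\le Ct^\sigma[g]_\sigma.
\end{equation}
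To bound the third term, use the second on balls of radius $r\le t$ and the first when $r>t$.

\begin{lem}\label{lem:product}
Let $0<\sigma<2$ and $\zeta\in C_c^\infty(\R^n)$, with $|D^k\zeta|\le M\rho^{-k}$ for $k=0,1,2$. Suppose that $\|g\|_{B_\rho(y)}\le1$ and $E(g;B_r(y))\le(r/\rho)^\sigma$ for all $y\in\supp\zeta$ and $r\le\rho$. Then $\|\zeta g\|+\rho^\sigma[\zeta g]_\sigma\le C(n,\sigma)M$.
\end{lem}

\begin{proof}
We may take $\rho=M=1$ and consider only balls $B_r(y)$ with $y\in\supp\zeta$ and $r\le1$. Let $\ell$ be a best affine approximation of $g$ in $B_r(y)$. Then $|\ell|\le2$ there, and comparing consecutive dyadic radii gives $|\nabla\ell|\le C\sum_{2^{-j}\ge r}2^{-j(\sigma-1)}\le Cr^{\sigma-2}$. Thus $E(\zeta g;B_r(y))\le r^\sigma+Cr^2\|D^2(\zeta\ell)\|_{B_r(y)}\le Cr^\sigma$.
\end{proof}

\section{Analysis of \texorpdfstring{$L$}{L}-harmonic functions}\label{sec:harmonic}

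\subsection{The critical exponent}

By \eqref{eq:strong}, an affine function agrees in any ball $B\subset\subset\Omega$ with a function that is $L$-harmonic in $B$. We may therefore subtract affine functions from $L$-harmonic ones in such balls. Doing this at the radii $\theta^kR$, $k=1,2,\dots$, proves the following criterion.

\begin{lem}\label{lem:onestep}
Let $x_0\in\Omega$, $0<\theta<1$ and $0<\gamma\le2$. Suppose that there is $R_0>0$ such that $E(h;B_{\theta R}(x))\le\theta^\gamma\|h\|_{B_R(x)}$ for all $x$ near $x_0$, all $R\le R_0$, and all $h$ that are $L$-harmonic in $B_R(x)$. Then $\gamma_L(x_0)\ge\gamma$.
\end{lem}

\begin{prop}\label{prop:lower}
We have $\min_{\overline\Omega}\gamma_L>0$. There is $\gamma_0=\gamma_0(n,\lambda,\Lambda)\in(0,1)$ such that $\gamma_L\ge\gamma_0$ in $\Omega$, and $\gamma_L\ge1+\gamma_0$ in $\Omega$ if $n=2$. If $a$ is $\VMO_{x'}$ near $x_0\in\Omega$, then $\gamma_L(x_0)=2$.
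\end{prop}

\begin{proof}
The first two bounds follow from \eqref{eq:KS}. For $n=2$, apply the interior $C^{1,\gamma_0}$ estimate \cite[Theorem 12.4]{GT}, whose constants depend only on the ellipticity, to $G^{(k)}Lh$ and let $k\to\infty$. In the last case, Lemma \ref{lem:W2p}, estimate \eqref{eq:W2p} and Morrey's inequality give \eqref{eq:H} with $\gamma=2-n/p$ for every large $p$.
\end{proof}

\begin{rem}\label{rem:example}
Let $n=2$, $0\in\Omega$ and $1<p<2$. In polar coordinates, consider the operator of Gilbarg--Serrin type \cite{GS}
\[
-\LL=\partial_{rr}+\frac{p(p-1)}{4-p}\Big(\frac1r\partial_r+\frac1{r^2}\partial_{\vartheta\vartheta}\Big).
\]
It annihilates $r^p\cos2\vartheta\in W^{2,2}_{\loc}$. Multiplying by a cutoff and using \eqref{eq:strong}, we get $\gamma_L(0)\le p$. By Theorem \ref{thm:interior}, Schauder regularity fails at the origin whenever $\alpha>0$ and $p\le\alpha+2s<2$.
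\end{rem}

\subsection{Harmonic replacement}

\begin{lem}\label{lem:replace}
Given $v\in\D$, $x\in\overline\Omega$ and $t>0$, there is a function $h$, $L$-harmonic in $\Omega_t(x)$, such that $\|v-h\|\le Ct^2\|Lv\|_{\Omega_t(x)}$.
\end{lem}

\begin{proof}
Let $\chi$ be the characteristic function of $B_t(x)$ and $V=t^{-2}(1-\chi)$. Solve $(L+V)w=\chi Lv$ and set $h=v-w$. Fix $\psi\in C_c^\infty(\R^n)$ with $\psi(y)=-|y|^2/(2n\lambda)$ in $B_1$. For $K=K(n,\lambda,\Lambda)$ large, $\phi=t^2(K+\psi((\cdot-x)/t))$ is positive and $(\LL+V)\phi\ge\chi$. By comparison, $|w|\le\|Lv\|_{\Omega_t(x)}\phi$.
\end{proof}

\begin{defn}
A function $u$ is \emph{$(\sigma,A)$-approximable} in an open set $D\subset\Omega$ if for each $0<t\le1$ there is $v_t\in\D$ such that
\begin{equation}\label{eq:approximable}
\|u-v_t\|_D+t^2\|Lv_t\|_D\le At^\sigma.
\end{equation}
\end{defn}

\begin{lem}\label{lem:telescope}
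Suppose that \eqref{eq:H} holds at a point $x\in\overline\Omega$ with $R_0\le1$. Let $0<\sigma<\gamma$ and $r\le R\le R_0$. If $u$ is $(\sigma,A)$-approximable in $\Omega_R(x)$, then
\begin{equation}\label{eq:tele}
E(u;\Omega_r(x))\le Cr^\sigma\big(A+R^{-\sigma}\|u\|_{\Omega_R(x)}\big).
\end{equation}
When $B_R(x)\subset\subset\Omega$, the norm of $u$ can be replaced by $E(u;B_R(x))$. Moreover,
\begin{equation}\label{eq:Dreg}
E(w;\Omega_r(x))\le C\Big(\frac rR\Big)^\sigma\big(\|w\|_{\Omega_R(x)}+R^2\|Lw\|_{\Omega_R(x)}\big)\qquad\hbox{for all}~w\in\D.
\end{equation}
\end{lem}

\begin{proof}
Let $t_k=2^{-k}R$. Lemma \ref{lem:replace} provides $h_k$, $L$-harmonic in $\Omega_{t_k}(x)$, with $|u-h_k|\le CAt_k^\sigma$ there. If $t_{m+1}<r\le t_m$, write $u=h_0+\sum_{k=1}^m(h_k-h_{k-1})+(u-h_m)$. By \eqref{eq:H},
\[
E(u;\Omega_r(x))\le N\Big(\frac rR\Big)^\gamma\|u\|_{\Omega_R(x)}+CA\sum_{k=0}^m\Big(\frac r{t_k}\Big)^\gamma t_k^\sigma+CAt_m^\sigma,
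\]
and \eqref{eq:tele} follows since $\gamma>\sigma$. In an interior ball, first subtract an affine function from $u$ and $v_t$. Finally, we only used \eqref{eq:approximable} for $t\le R$. Taking $v_t=w$ and $A=R^{2-\sigma}\|Lw\|_{\Omega_R(x)}$ gives \eqref{eq:Dreg}.
\end{proof}

\subsection{A nonlinear cutoff}

The next lemma replaces multiplication by a cutoff function. It needs no information on $\nabla h$.

\begin{lem}\label{lem:cutoff}
Let $x\in\overline\Omega$, and let $h$ be $L$-harmonic in $\Omega_R(x)$ with $\|h\|_{\Omega_R(x)}\le1$. There is $v\in\D$ such that
\[
v=h~\hbox{in}~\Omega_{R/4}(x),\qquad v=Lv=0~\hbox{in}~\Omega\setminus B_R(x),\qquad\|v\|\le1,\qquad\|Lv\|\le CR^{-2}.
\]
\end{lem}

\begin{proof}
Let $\chi$ be the characteristic function of $B_{R/2}(x)$ and $q(t)=\sign(t)\min\{|t|,2\}^{1/2}$. For any $M>0$, the map $v\mapsto-MR^{-2}G[q(v-\chi h)]$ is continuous on $C_0(\Omega)$ and has relatively compact range. By Schauder's fixed point theorem, there is $v\in\D$ with
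\[
Lv=-MR^{-2}q(v-\chi h).
\]
Since $Lv\le0$ where $v>1$, and $Lv\ge0$ where $v<-1$, we have $|v|\le1$.

If $y\in\Omega_{R/4}(x)$, let $w=v-h$. If $y\in\Omega\setminus B_R(x)$, let $w=v$. In both cases $w\in\D$, and in $\Omega_{R/4}(y)$ we have $|w|\le2$ and $Lw=-MR^{-2}q(w)$. The function $\phi(z)=2(4|z-y|/R)^4$ satisfies $\LL\phi\ge-MR^{-2}\phi^{1/2}$ once $M=M(n,\Lambda)$ is large enough. Hence $Lw\le\LL\phi$ where $w>\phi$, while $w\le\phi$ on $\partial\Omega_{R/4}(y)$. By comparison, $w(y)\le\phi(y)=0$. The same holds for $-w$, so $w(y)=0$. The claims on $Lv$ now follow from the equation.
\end{proof}

\section{Approximation lemma}\label{sec:approx}

Here we show that solutions of \eqref{eq:main} are approximable of the expected order, with no assumption on the coefficients beyond \eqref{eq:ell}. Given $f\in L^\infty(\Omega)$ and $0<t\le1$, set
\begin{equation}\label{eq:vt}
z_\mu=G_\mu f,\qquad T=t^{-2},\qquad v_t=c_s\int_0^T\mu^{-s}z_\mu\,d\mu+\frac{c_s}{s}T^{1-s}z_T.
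\end{equation}
The integral converges in $\D$ by \eqref{eq:res}.

\begin{lem}\label{lem:approx}
Let $0\le\alpha<2$, $x_0\in\overline\Omega$ and $\rho>0$. Suppose that $f\in L^\infty(\Omega)$ agrees in $\Omega_{2\rho}(x_0)$ with some $\bar f\in\Z^\alpha(\R^n)$. If $\alpha>0$, suppose also that $\bar f=0$ on $\partial\Omega\cap B_{2\rho}(x_0)$. Let $u=L^{-s}f$, $A=\|u\|+\|\bar f\|_{\Z^\alpha}$ and $D=\Omega_\rho(x_0)$. Then
\begin{equation}\label{eq:key}
\|Lz_\mu\|_D\le CA(1+\mu)^{-\alpha/2}\qquad\hbox{and}\qquad\|u-v_t\|_D\le CAt^\beta,
\end{equation}
where $C=C(n,s,\alpha,\lambda,\Lambda,\Omega,\rho)$. Furthermore, the following hold.
\begin{enumerate}[$(1)$]
\item If $\beta<2$, then $u$ is $(\beta,CA)$-approximable in $D$.
\item If $\beta>2$, then $Lv_t$ converges uniformly in $D$, as $t\to0$, to a function $g$ that is $(\beta-2,CA)$-approximable in $D$ and satisfies $\|g\|_D\le CA$.
\end{enumerate}
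\end{lem}

\begin{proof}
By \eqref{eq:res} and \eqref{eq:add}, $\|z_\mu\|\le2\|L^{s-1}u\|\le CA$. Since $Lz_\mu=f-\mu z_\mu$, the first estimate in \eqref{eq:key} is clear for $\mu\le1$. For $\mu>1$, let $\phi=\bar f*\varphi_{1/\sqrt\mu}$ if $\alpha>0$, and $\phi=0$ if $\alpha=0$. By \eqref{eq:moll},
\[
|(\mu+L)(\mu z_\mu)-(\mu+\LL)\phi|\le\mu|f-\phi|+|\LL\phi|\le CA\mu^{1-\alpha/2}\quad\hbox{in}~\Omega_{2\rho}(x_0),
\]
and $|\phi|\le CA\mu^{-\alpha/2}$ on $\partial\Omega\cap B_{2\rho}(x_0)$. Lemma \ref{lem:decay} gives
\[
\|\mu z_\mu-\phi\|_D\le CA\mu^{-\alpha/2}+CA\mu e^{-c\rho\sqrt\mu}\le CA\mu^{-\alpha/2}.
\]
This proves the first estimate. The second follows from it, because
\[
u-v_t=c_s\int_T^\infty\mu^{-s-1}(\mu z_\mu-Tz_T)\,d\mu=c_s\int_T^\infty\mu^{-s-1}(Lz_T-Lz_\mu)\,d\mu.
\]
If $\beta<2$, then \eqref{eq:vt} and \eqref{eq:key} give $\|Lv_t\|_D\le CAT^{1-\beta/2}$, which proves (1).

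If $\beta>2$, then $g=c_s\int_0^\infty\mu^{-s}Lz_\mu\,d\mu$ converges absolutely in $L^\infty(D)$ and is the limit of $Lv_t$. Define
\[
g_t=c_s\int_0^T\mu^{-s}(Tz_T-\mu z_\mu)\,d\mu\in\D.
\]
Then $\|Lg_t\|_D\le CAT^{2-\beta/2}=CAt^{\beta-4}$. Also, in $D$,
\[
|g-g_t|=c_s\Big|\int_T^\infty\mu^{-s}Lz_\mu\,d\mu+\frac{T^{1-s}}{1-s}Lz_T\Big|\le CAt^{\beta-2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:interior}}\label{sec:interior}

It is clear that $(b)$ implies $(c)$. We prove that $(a)$ implies $(b)$ and that $(c)$ implies $(a)$. Corollary \ref{cor:examples} then follows from Proposition \ref{prop:lower}.

\subsection{Sufficiency}

Assume $(a)$, with $\alpha\ge0$. Choose $\gamma>\beta$ and $R_0\le1$ so that \eqref{eq:H} holds near $x_0$. Let $\rho\le R_0$ be so small that it holds in $B_\rho(x_0)$ and that $B_{4\rho}(x_0)\subset\subset\Omega$. Extend $f|_{B_{4\rho}(x_0)}$ to $\R^n$ and let $A=\|u\|+\|f\|_{\Z^\alpha(B_{4\rho}(x_0))}$. By Lemma \ref{lem:approx}, $u$ is $(\beta,CA)$-approximable in $B_{2\rho}(x_0)$. By Lemma \ref{lem:telescope}, $E(u;B_r(x))\le CAr^\beta$ for $x\in B_\rho(x_0)$ and $r\le\rho$. Larger radii are controlled by $\|u\|$, so $(b)$ holds.\qed

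\subsection{Necessity}\label{sec:necessity}

Assume $(c)$ and write $\gamma_*=\gamma_L(x_0)>0$. We first turn $(c)$ into an estimate. Consider the Banach space of functions in $\Z^\alpha(\R^n)$ that are supported in a fixed closed ball in $\Omega$ centered at $x_0$. It is the union, over large integers $m$, of the closed, convex, symmetric sets $\{f:\|L^{-s}f\|_{\Z^\beta(B_{1/m}(x_0))}\le m\}$. By Baire's theorem, for all small $\delta>0$,
\begin{equation}\label{eq:S}
\|L^{-s}f\|_{\Z^\beta(B_{8\delta}(x_0))}\le C\|f\|_{\Z^\alpha}\qquad\hbox{whenever}~\supp f\subset B_{8\delta}(x_0).
\end{equation}

Given $0<\sigma<\min\{\gamma_*,2-2s\}$, we fix $\delta\le1$ so that \eqref{eq:S} holds, $B_{16\delta}(x_0)\subset\Omega$, and \eqref{eq:Dreg} holds with exponent $\sigma$ for all centers in $B_{8\delta}(x_0)$ and all radii up to $\delta$. In what follows, $x\in B_\delta(x_0)$ and $0<R\le\delta$. Constants may depend on $\sigma$ and $\delta$, but not on $x$ or $R$. We also fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$.

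\begin{lem}\label{lem:represent}
Let $h$ be $L$-harmonic in $B_R(x)$ with $\|h\|_{B_R(x)}\le1$. There is $f\in C_0(\Omega)$ such that $L^{-s}f=h$ in $B_{R/4}(x)$ and, with $d=R+|y-x|$,
\begin{align*}
|f(y)|&\le Cd^{-2s}&&\hbox{for}~y\in\Omega,\\
E(f;B_r(y))&\le Cd^{-2s}(r/d)^\sigma&&\hbox{for}~y\in B_{4\delta}(x),~r\le d/8.
\end{align*}
\end{lem}

\begin{proof}
Take $v$ from Lemma \ref{lem:cutoff} and let $f=L^{s-1}Lv$. Then $L^{-s}f=v$ by \eqref{eq:add}, and
\[
f=c_s\int_0^\infty\mu^{s-1}w_\mu\,d\mu,\qquad w_\mu=G_\mu Lv=v-\mu G_\mu v.
\]
We claim that
\begin{equation}\label{eq:wmu}
|w_\mu|\le C\min\{1,(\mu d^2)^{-1}\}\quad\hbox{and}\quad|Lw_\mu|\le Cd^{-2}\qquad\hbox{in}~\Omega_{d/8}(y).
\end{equation}
By \eqref{eq:res}, these bounds hold in all of $\Omega$ with $R$ in place of $d$. This settles the case $d\le4R$. If $d>4R$, then $B_{d/2}(y)$ does not meet $B_R(x)$, so $(\mu+L)w_\mu=0$ in $\Omega_{d/2}(y)$. Lemma \ref{lem:decay} gives $\mu^{-1}|Lw_\mu|=|w_\mu|\le Ce^{-cd\sqrt\mu}$ in $\Omega_{d/8}(y)$, and \eqref{eq:wmu} follows.

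Integrating \eqref{eq:wmu} gives the bound on $|f(y)|$. Next, let $t_\mu=\min\{d/8,\mu^{-1/2}\}$. For $r\le d/8$,
\[
E(w_\mu;B_r(y))\le C(r/t_\mu)^\sigma\,t_\mu^2d^{-2}.
\]
Indeed, this follows from \eqref{eq:Dreg} and \eqref{eq:wmu} if $r\le t_\mu$, and from \eqref{eq:wmu} alone otherwise. To conclude, note that $\int_0^\infty\mu^{s-1}t_\mu^{2-\sigma}\,d\mu=Cd^{2-\sigma-2s}$, since $\sigma<2-2s$.
\end{proof}

\begin{lem}[Bootstrap]\label{lem:bootstrap}
We have $\gamma_*\ge\beta$.
\end{lem}

\begin{proof}
Take any $0<\sigma<\min\{\gamma_*,\alpha\}$, which is allowed because $\alpha<2-2s$. Let $\kappa=\sigma\beta/\alpha$. We claim that if $g$ is supported in $B_\rho(x)$, with $\rho\le\delta$, and $\|g\|+\rho^\sigma[g]_\sigma\le\rho^{-2s}$, then
\begin{equation}\label{eq:piece}
E(L^{-s}g;B_r(x))\le C(r/\rho)^\kappa\qquad\hbox{for}~r\le\rho.
\end{equation}
For $0<\eps\le1$, let $\tilde g=g*\varphi_{\eps\rho}$, which is supported in $B_{2\rho}(x)$. By \eqref{eq:moll}, $\|\tilde g\|_{\Z^\alpha}\le C\eps^{\sigma-\alpha}\rho^{-\beta}$ and $\|g-\tilde g\|\le C\eps^\sigma\rho^{-2s}$. Applying \eqref{eq:S} to $\tilde g$ and Lemma \ref{lem:osc} to $g-\tilde g$, we get
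\[
E(L^{-s}g;B_r(x))\le C\eps^{\sigma-\alpha}(r/\rho)^\beta+C\eps^\sigma.
\]
The choice $\eps=(r/\rho)^{\beta/\alpha}$ proves \eqref{eq:piece}.

Now let $h$ and $f$ be as in Lemma \ref{lem:represent}. Put $\rho_j=2^jR$ and $\zeta_j=\zeta((\cdot-x)/\rho_j)$ for $0\le j\le J$, where $\delta/2<\rho_J\le\delta$, and put $\zeta_{-1}=0$. Decompose
\[
f=\sum_{j=0}^Jg_j+(1-\zeta_J)f,\qquad g_j=(\zeta_j-\zeta_{j-1})f.
\]
On the support of $\zeta_j-\zeta_{j-1}$ we have $\rho_j/4\le d\le2\rho_j$. Lemmas \ref{lem:represent} and \ref{lem:product} therefore give $\|g_j\|+\rho_j^\sigma[g_j]_\sigma\le C\rho_j^{-2s}$ and $\|(1-\zeta_J)f\|\le C$. By \eqref{eq:piece} and \eqref{eq:modulus}, for $\theta\le1/4$,
\[
E(h;B_{\theta R}(x))\le C\sum_{j=0}^J(2^{-j}\theta)^\kappa+C\varpi(R)\le C\theta^\kappa+C\varpi(R).
\]
Given $0<\gamma<\kappa$, choose first $\theta$ and then $R_0$ so that the right hand side is at most $\theta^\gamma$ for $R\le R_0$. By Lemma \ref{lem:onestep}, $\gamma_*\ge\kappa$. As $\sigma$ was arbitrary,
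\[
\gamma_*\ge\frac\beta\alpha\min\{\gamma_*,\alpha\}.
\]
Since $\gamma_*>0$ and $\beta>\alpha$, the minimum cannot be $\gamma_*$. Hence $\gamma_*\ge\beta$.
\end{proof}

\begin{proof}[Proof of $(c)\Rightarrow(a)$]
By Lemma \ref{lem:bootstrap}, we can now take $\alpha<\sigma<\min\{\gamma_*,2-2s\}$. Fix an integer $m\ge0$, and let $r_k=4^{-k}R$ and $r=r_{m+1}$. Let $\Phi$ be a linear functional on $C(\overline{B_r(x)})$, of norm at most one, that vanishes on affine functions. By the Hahn--Banach theorem, $E(w;B_r(x))$ is the supremum of $\Phi(w)$ over all such $\Phi$. Let $\mathcal H_k$ be the set of functions that are $L$-harmonic and bounded by $1$ in $B_{r_k}(x)$, and define
\[
b_k=(r_k/r)^\beta\sup_{h\in\mathcal H_k}\Phi(h)\ge0,\qquad0\le k\le m.
\]
We claim that there are $C_0\ge1$, independent of $m$, and $R(m)>0$, both independent of $x$ and $\Phi$, such that
\begin{equation}\label{eq:sum}
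\sum_{k=0}^mb_k\le C_0\qquad\hbox{whenever}~R\le R(m).
\end{equation}

Pick $h_k\in\mathcal H_k$, let $f_k$ be given by Lemma \ref{lem:represent} at radius $r_k$, and set $F=\sum_{k=0}^mr_k^\beta f_k$. Then $\|F\|\le C\sum_kr_k^\alpha\le C$. Since $0<\alpha<\sigma$, for $y\in B_{4\delta}(x)$ and $t\le\delta$ we have
\[
E(F;B_t(y))\le C\sum_{k=0}^mr_k^\alpha\min\{1,(t/r_k)^\sigma\}\le Ct^\alpha.
\]
Let $\eta=\zeta((\cdot-x)/\delta)$. Lemma \ref{lem:product} gives $\|\eta F\|_{\Z^\alpha}\le C$, and Lemma \ref{lem:represent} gives $\|(1-\eta)F\|\le CR^\beta$. None of these constants depends on $m$. As $L^{-s}F=\sum_kr_k^\beta h_k$ in $B_r(x)$, estimates \eqref{eq:S} and \eqref{eq:modulus} yield
\[
\sum_{k=0}^mr_k^\beta\Phi(h_k)\le E(L^{-s}F;B_r(x))\le Cr^\beta\big(1+4^{(m+1)\beta}\varpi(R)\big).
\]
This proves \eqref{eq:sum}. We may assume that $R(m)$ decreases with $m$.

Let $R\le R(m)$ and $h\in\mathcal H_0$. The bound $b_0\le C_0$, used with $k-1$ in place of $m$, shows that $E(h;B_{r_k}(x))\le C_04^{-k\beta}$ for $1\le k\le m$. This is trivial for $k=0$. Thus, up to an affine function, $h$ belongs to $C_04^{-k\beta}\mathcal H_k$, and
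\[
\Phi(h)\le C_04^{-k\beta}(r/r_k)^\beta b_k=C_0(r/R)^\beta b_k,\qquad0\le k\le m.
\]
Average over $k$, use \eqref{eq:sum}, and take the supremum over $\Phi$. With $\theta=4^{-m-1}$, we obtain
\[
E(h;B_{\theta R}(x))\le\frac{C_0^2}{m+1}\,\theta^\beta.
\]
Fix $m\ge2C_0^2$. The right hand side is then at most $\theta^\gamma$ for some $\gamma\in(\beta,2)$. By Lemma \ref{lem:onestep}, $\gamma_*>\beta$.
\end{proof}

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

We take $x_0=0$. By Proposition \ref{prop:lower}, $\gamma_L=2$ near the origin, so all Schauder estimates of order less than two are available there.

\subsection{Proof of Theorem \ref{thm:second}(1)}

Let $\rho$ be small, let $f$ be as in $(b)$, and let $A=\|u\|+\|f\|_{\Z^\alpha(B_{4\rho})}$. By Lemma \ref{lem:approx}, $v_t\to u$ and $Lv_t\to g$ uniformly in $B_{2\rho}$. By Lemma \ref{lem:W2p} and \eqref{eq:W2p}, $v_t\to u$ in $W^{2,p}_{\loc}(B_{2\rho})$. Applying Lemma \ref{lem:telescope} to $g$, we conclude that
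\begin{equation}\label{eq:Lu}
-a^{ij}\partial_{ij}u=g\quad\hbox{a.e.\ in}~B_{2\rho},\qquad\|g\|_{\Z^{\beta-2}(B_{3\rho/2})}\le CA.
\end{equation}
So far we have only used that $a$ is $\VMO$. If $a\in C^{0,\beta-2}$ near $0$, then $(b)$ follows from \eqref{eq:Lu} and the classical Schauder theory \cite[Theorems 9.19 and 6.2]{GT}. As before, $(b)$ implies $(c)$.

Assume now $(c)$. The Baire argument again gives \eqref{eq:S} for small $\delta$. Consider the linear space
\[
\mathcal V=\{D^2(L^{-s}f)(0):f\in\Z^\alpha(\R^n),~\supp f\subset B_{8\delta}\}.
\]
It is enough to show that $\mathcal V$ contains every symmetric matrix. Indeed, we can then choose solutions $u_1,\dots,u_{n(n+1)/2}$, of class $C^{2,\beta-2}$, whose Hessians form a basis of the symmetric matrices at each point near $0$. Equations \eqref{eq:Lu} for these solutions are an invertible linear system for $a^{ij}(x)$, with matrix and right hand side in $C^{0,\beta-2}$. The result follows from Cramer's rule.

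Let $M$ be a symmetric matrix, and take $\phi\in C_c^\infty(B_1)$ equal to $\frac12\langle Mx,x\rangle$ in $B_{1/2}$. For small $R$, define
\[
v=R^2\phi(\cdot/R),\qquad\psi=-(a^{ij})_{B_R}\partial_{ij}v,\qquad F=L^{s-1}\psi.
\]
Then $\|\psi\|_{\Z^{\beta-2}}\le CR^{2-\beta}$ and $\|Lv-\psi\|_{L^n}\le CR\,\omega(R)$. By \eqref{eq:res},
\[
\|F\|\le C\int_0^\infty\mu^{s-1}\min\{R,\mu^{-1}\}\,d\mu\le CR^{1-s}.
\]
Since $(\beta-2)+2(1-s)=\alpha<2$, Theorem \ref{thm:interior} for the power $1-s$ gives $\|\eta F\|_{\Z^\alpha}\le CR^{2-\beta}$, where $\eta$ is a fixed cutoff function with small support that equals $1$ near $0$. Let $u_R=L^{-s}(\eta F)$. Then $D^2u_R(0)\in\mathcal V$ and, by \eqref{eq:S}, $\|u_R\|_{\Z^\beta(B_{8\delta})}\le CR^{2-\beta}$. By \eqref{eq:add},
\[
v-u_R=G(Lv-\psi)+L^{-s}((1-\eta)F).
\]
We apply Lemma \ref{lem:osc} to the first term. In the second, the datum vanishes near $0$, so we can apply Theorem \ref{thm:interior}$(b)$ with any order $\beta'\in(1+s,2)$. This gives
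\[
E(v-u_R;B_R)\le CR^2\omega(R)+CR^{\beta'+1-s}=o(R^2).
\]
Taylor's formula for $u_R$ in $B_{\theta R}$, with $\theta\le1/2$, now yields
\[
(\theta R)^2|D^2u_R(0)-M|\le o(R^2)+C(\theta R)^\beta R^{2-\beta}.
\]
Divide by $(\theta R)^2$, let $R\to0$, and then let $\theta\to0$. We find that $M\in\overline{\mathcal V}=\mathcal V$.\qed

\subsection{Proof of Theorem \ref{thm:second}(2)}

Let $\rho$ be small and normalize $\|u\|+\|f\|_{\Z^\alpha(B_{4\rho})}\le1$. By Lemma \ref{lem:approx}, \eqref{eq:key} holds in $B_{2\rho}(0)$ with $\beta=2$. Fix $x\in B_\rho(0)$. In the rest of this subsection, balls are centered at $x$ and $t\le\rho^2$.

\begin{lem}\label{lem:oscLv}
We have $\osc_{B_t}Lv_t\le C$.
\end{lem}

\begin{proof}
For $1\le\mu\le T$, let $\nu=\sqrt{\mu T}$ and $w=Lz_\mu-Lz_\nu=\nu z_\nu-\mu z_\mu\in\D$. By \eqref{eq:key}, $|w|+\nu^{-1}|Lw|\le C\mu^{-\alpha/2}$ in the ball of radius $\nu^{-1/2}\in[t,\rho]$. By \eqref{eq:KS},
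\[
\osc_{B_t}Lz_\mu\le C(t\sqrt\nu)^{\gamma_1}\mu^{-\alpha/2}+C\nu^{-\alpha/2}\le C\mu^{-\alpha/2}(\mu/T)^{\min\{\gamma_1,\alpha\}/4}.
\]
Since $s+\alpha/2=1$, the integral of this bound against $\mu^{-s}\,d\mu$ over $[1,T]$ is at most $C$. The remaining terms of $Lv_t$ in \eqref{eq:vt} are bounded, by \eqref{eq:key}.
\end{proof}

Let $P_t$ be a best approximation of $u$ in $B_t$ by polynomials of degree at most two, and let $e(t)=t^{-2}\|u-P_t\|_{B_t}$.

\begin{lem}\label{lem:step2}
For $0<\theta\le1/4$,
\[
e(\theta t)\le C\big(\theta+\theta^{-2}\omega(t)\big)e(t)+C\theta^{-2}\big(1+\omega(t)|D^2P_t|\big).
\]
\end{lem}

\begin{proof}
Write $e=e(t)$, $b=1+\omega(t)|D^2P_t|$, $w=v_t-P_t$ and $p=3n$. Then $|w|\le C(e+b)t^2$ in $B_t$. By Lemma \ref{lem:oscLv}, $\LL w=c+\psi$ in $B_t$, where $c$ is a constant and $(\fint_{B_t}|\psi|^p)^{1/p}\le Cb$. Comparing $\sign(c)w$ with $|c|(t^2-|y-x|^2)/(2n\Lambda)$ by the ABP estimate gives $|c|\le C(e+b)$. Hence $(\fint_{B_{t/2}}|D^2w|^p)^{1/p}\le C(e+b)$, by \eqref{eq:W2p}.

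Let $H$ solve $-(a^{ij})_{B_t}\partial_{ij}H=c$ in $B_{t/2}$ with $H=w$ on $\partial B_{t/2}$. The ABP estimate and H\"older's inequality give $\|w-H\|_{B_{t/2}}\le Ct^2(b+\omega(t)e)$. The interior estimate for third derivatives gives $E_2(H;B_{\theta t})\le C\theta^3t^2(e+b)$. The lemma follows, since $|u-v_t|\le Ct^2$.
\end{proof}

Let $t_k=\theta^kt_0$, $e_k=e(t_k)$ and $m_k=|D^2P_{t_k}|$. Fix $\theta$ small. For all sufficiently small $t_0$, Lemma \ref{lem:step2} and a comparison of consecutive polynomials give
\[
e_{k+1}\le\tfrac12e_k+C_1(1+\omega(t_k)m_k),\qquad m_{k+1}\le m_k+C_1(e_k+e_{k+1}),
\]
with $C_1$ independent of $t_0$. If $S_k=\max\{m_0,e_0,\dots,e_k\}$, then $m_k\le(1+2C_1k)S_k$. Since $1+k\le C|\log t_k|$, the hypothesis on $\omega$ allows us to fix $t_0$ so that $C_1(1+2C_1k)\omega(t_k)\le1/4$ for every $k$. Then $e_{k+1}\le\frac34S_k+C_1$, and by induction $S_k\le\max\{S_0,4C_1\}\le C$. Therefore $E_2(u;B_r(x))\le Cr^2$ for all $r\le t_0$, which proves $(b)$.\qed

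\subsection{Proof of Theorem \ref{thm:second}(3)}

Let $h(x)=x_1x_2\log^2|x|$. Then
\[
D^2h=(e_1\otimes e_2+e_2\otimes e_1)\log^2|x|+A_1(x)\log|x|+A_2(x),
\]
where $A_1,A_2$ are smooth away from the origin and homogeneous of degree zero. Using the Frobenius norm, define
\[
a=I-\frac{\Delta h}{|D^2h|^2}D^2h\quad\hbox{for small}~x\ne0,\qquad a(0)=I.
\]
Then $\LL h=0$ and $|a-I|+|x||\nabla a|\le C/|\log|x||$. In a neighborhood of a small closed ball $\overline\Omega$ centered at $0$, the matrix $a$ is thus uniformly elliptic, with modulus of continuity $O(1/|\log r|)$.

Let $u=\eta h$, where $\eta\in C_c^\infty(\Omega)$ equals $1$ near $0$. By \eqref{eq:strong}, $u\in\D$, so $u=L^{-s}f$ with $f=L^{s-1}Lu$. The case $\alpha=0$ of Theorem \ref{thm:global}, whose proof does not use this section, shows that $f\in\Z_0^{2-2s}(\Omega)$. On the other hand, the third order forward difference of $u$ at $0$ with step $t(e_1+e_2)/\sqrt2$ equals
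\[
(9\log3-12\log2)\,t^2\log t+O(t^2).
\]
Hence $t^{-2}E_2(u;B_{3t})\to\infty$ as $t\to0$.\qed

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

\subsection{Approximable functions up to the boundary}

The main step is the following embedding.

\begin{prop}\label{prop:global}
Assume one of the hypotheses $(1)$--$(3)$ of Theorem \ref{thm:global} and let $0<\sigma\le\beta$. If $u$ is $(\sigma,A)$-approximable in $\Omega$, then $u\in\Z^\sigma_0(\Omega)$ and $\|u\|_{\Z^\sigma(\Omega)}\le CA$.
\end{prop}

For $\VMO$ coefficients we use a compactness argument that avoids flattening the boundary, in the manner of Lian--Zhang \cite{LZ}.

\begin{lem}\label{lem:flat}
There is $C_*=C_*(n,\lambda,\Lambda)$ such that, for each $0<\theta<1/4$, there is $0<\eps<1$ with the following property. Let $D\subset B_1$ be open and suppose that
\[
B_1\cap\{y_n>\eps\}\subset D\subset\{y_n>-\eps\},\qquad\fint_{B_1}|a-(a)_{B_1}|\le\eps.
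\]
Let $w\in W^{2,n}_{\loc}(D)\cap C(\overline D)$ satisfy $|w|\le1$ and $|\LL w|\le\eps$ in $D$, and $|w|\le\eps$ on $\partial D\cap B_1$. Then $\|w-by_n\|_{D\cap B_\theta}\le C_*\theta^2$ for some $|b|\le C_*$.
\end{lem}

\begin{proof}
Let $\eps<1/16$, $|y'|<1/2$ and $z=(y',-\eps-1/8)$. For $p$ and $K$ large, the function $\phi=\eps+K(8^p-|\cdot-z|^{-p})$ satisfies $\LL\phi\ge1$ in $D\cap B_{1/4}(z)$, and $\phi\ge|w|$ on the boundary of this set. It follows that
\begin{equation}\label{eq:linear}
|w(y)|\le C(y_n+2\eps)\qquad\hbox{in}~D\cap B_{1/2}.
\end{equation}

Suppose that the conclusion fails for $a_k,D_k,w_k$ with $\eps_k\to0$. By the Krylov--Safonov estimate, we may assume that $w_k\to w$ locally uniformly in $B_1^+=B_1\cap\{y_n>0\}$. We may also assume that $a_k\to\bar a$ in $L^n(B_1)$, where $\bar a$ is constant. In a ball $B\subset\subset B_1^+$, let $H$ solve $\bar a^{ij}\partial_{ij}H=0$ with boundary values $w$. The ABP estimate for $w_k-H$, in balls increasing to $B$, shows that $w=H$. Thus $\bar a^{ij}\partial_{ij}w=0$ in $B_1^+$, and by \eqref{eq:linear}, $w$ vanishes continuously on $B_{1/2}\cap\{y_n=0\}$.

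By the boundary estimates for constant coefficients, $|w-by_n|\le C'|y|^2$ in $B_{1/4}^+$, with $|b|\le C'=C'(n,\lambda,\Lambda)$. Extend $w$ by zero to $\{y_n<0\}$. By \eqref{eq:linear}, $\|w_k-w\|_{D_k\cap B_\theta}\to0$. This is a contradiction if $C_*=C'+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Let $A=1$. As a uniform limit of functions in $\D$, $u$ belongs to $C_0(\Omega)$. Also, $\|u\|\le1+\|GLv_1\|\le C$. Under hypothesis (1), compactness of $\overline\Omega$ shows that \eqref{eq:H} holds for all $x\in\overline\Omega$ with a single triple $\gamma>\beta$, $N$, $R_0$. The result then follows from Lemma \ref{lem:telescope}.

Assume (2) or (3). We first prove that
\begin{equation}\label{eq:bdry}
E(u;\Omega_t(\xi))\le Ct^\sigma\qquad\hbox{for all}~\xi\in\partial\Omega,~t>0.
\end{equation}
Take coordinates in which $\xi=0$ and the inner normal is $e_n$. Write $\Omega_t=\Omega_t(0)$ and $\kappa(t)=\sup_{\partial\Omega\cap B_t}|y_n|$. Given $\theta$, there is $t_0\le1$, independent of $\xi$, such that the domain and coefficients rescaled by any $t\le t_0$ satisfy the hypotheses of Lemma \ref{lem:flat}. For $b\in\R$, let
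\[
M=\|u-by_n\|_{\Omega_t}+\eps^{-1}\big(t^\sigma+|b|\kappa(t)\big).
\]
Lemma \ref{lem:flat}, applied to the rescaling of $(v_t-by_n)/M$, produces $b'\in\R$ with
\begin{equation}\label{eq:iterate}
|b'-b|\le C_*M/t,\qquad\|u-b'y_n\|_{\Omega_{\theta t}}\le C_*\theta^2M+t^\sigma.
\end{equation}

\smallskip
\noindent\underline{\bf Case 1}. $\sigma<1$. Choose $\theta$ with $2C_*\theta\le\theta^\sigma/2$ and take $b=0$. Then \eqref{eq:iterate} gives $\|u\|_{\Omega_{\theta t}}\le\frac12\theta^\sigma\|u\|_{\Omega_t}+Ct^\sigma$, and \eqref{eq:bdry} follows by iteration.

\smallskip
\noindent\underline{\bf Case 2}. $1\le\sigma\le1+\tau$. Here $\kappa(t)\le Ct^{1+\tau}$. Choose $\theta$ with $C_*\theta^2\le\theta^\sigma/2$. Let $t_k=\theta^kt_0$ and $b_0=0$, and let $b_{k+1}$ be given by \eqref{eq:iterate} with $t=t_k$ and $b=b_k$. The quantities
\[
e_k=t_k^{-\sigma}\|u-b_ky_n\|_{\Omega_{t_k}},\qquad d_k=1+|b_k|t_k^{1+\tau-\sigma}
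\]
satisfy $e_{k+1}\le\frac12e_k+C_1d_k$ and $d_{k+1}\le d_k+C_1t_k^\tau(e_k+d_k)$. Hence $S_k=\max\{e_k,2C_1d_k\}$ satisfies $S_{k+1}\le(1+Ct_k^\tau)S_k$. So $S_k$ is bounded, which proves \eqref{eq:bdry}.

\smallskip
Now let $x\in\Omega$, let $\xi$ be a nearest boundary point, and let $R=\min\{1,|x-\xi|/2\}$. For $r\ge R$, the bound $E(u;\Omega_r(x))\le Cr^\sigma$ follows from \eqref{eq:bdry} at radius $3r$ if $R<1$, and from $\|u\|\le C$ if $R=1$. By the proof of Proposition \ref{prop:lower}, \eqref{eq:H} holds with some $\gamma>\sigma$ and a fixed $N$ in all balls of radius at most one contained in $\Omega$. For $r<R$, Lemma \ref{lem:telescope} therefore gives
\[
E(u;B_r(x))\le Cr^\sigma\big(1+R^{-\sigma}E(u;B_R(x))\big)\le Cr^\sigma.\qedhere
\]
\end{proof}

\subsection{The isomorphism}

Let $f\in\Z_0^\alpha(\Omega)$, or $f\in L^\infty(\Omega)$ if $\alpha=0$. Extend $f$ to $\R^n$ and apply Lemma \ref{lem:approx}(1) with $\rho>\diam\Omega$. By Proposition \ref{prop:global},
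\[
\|L^{-s}f\|_{\Z^\beta(\Omega)}\le C\|f\|_{\Z^\alpha(\Omega)}.
\]
The operator $L^{-s}$ is injective by \eqref{eq:add}. To see that it is onto when $\alpha>0$, let $u\in\Z_0^\beta(\Omega)$. Apply Lemma \ref{lem:approx}(2) with $(1-s,\beta,u)$ in place of $(s,\alpha,f)$, noting that $\beta+2(1-s)=2+\alpha$. We obtain functions in $\D$ that converge uniformly to $L^{s-1}u$, and whose images under $L$ converge uniformly to a function $g$ that is approximable of order $\alpha$ in $\Omega$. Thus $L^{s-1}u=Gg$, and $g\in\Z_0^\alpha(\Omega)$ by Proposition \ref{prop:global}. By \eqref{eq:add} and the injectivity of $L^{s-1}$, we have $u=L^{-s}g$.\qed

\subsection{The converse}

Let $\alpha>0$ and $\beta<1$, and suppose that $L^{-s}$ maps $\Z_0^\alpha(\Omega)$ into $\Z_0^\beta(\Omega)$. By the closed graph theorem it is bounded, and this bound takes the place of \eqref{eq:S}. Extend all functions in $C_0(\Omega)$ by zero, and let $\gamma_*=\min\{1,\min_{\overline\Omega}\gamma_L\}>0$.

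We repeat Section \ref{sec:necessity} with centers $x,y\in\overline\Omega$ and a small $\delta$. We use the oscillation in place of $E$, constants in place of affine functions, and the usual H\"older seminorm for $[\,\cdot\,]_\sigma$. Lemmas \ref{lem:decay} and \ref{lem:cutoff} and estimate \eqref{eq:modulus} were proved up to the boundary, and Lemma \ref{lem:product} becomes the product rule for H\"older functions. The function $f$ of Lemma \ref{lem:represent} and its products with cutoff functions lie in $C_0(\Omega)$. Four points remain to be checked.

\begin{enumerate}[(i)]
\item \emph{Estimate \eqref{eq:Dreg} holds for the oscillation when $\sigma<\gamma_*$.} Since $\Omega$ is Lipschitz, $\Omega_r(x)$ contains a ball of radius $cr$. Let $A$ be the last factor in \eqref{eq:Dreg}. The slopes of the best affine approximations of $w$ at radii $2^{-k}R$ and $2^{-k-1}R$ differ by at most $CA2^{k(1-\sigma)}/R$, and the slope at radius $R$ is at most $CA/R$. As $\sigma<1$, summing gives $\osc_{B_r(x)}w\le CA(r/R)^\sigma$.

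\item \emph{Subtraction of constants.} Let $h$ be $L$-harmonic in $\Omega_R(x)$. If $B_R(x)\subset\subset\Omega$, we may subtract $h(x)$ as before. Otherwise $h$ vanishes at a point of $\overline{B_R(x)}$, and we subtract nothing. In both cases the resulting $L$-harmonic function is bounded in $\Omega_R(x)$ by $\osc_{B_R(x)}h$. This is what Lemma \ref{lem:onestep} and the averaging argument require.

\item \emph{The second estimate of Lemma \ref{lem:osc}, for small $\rho$ and $B_{4\rho}(x)\not\subset\Omega$.} Choose $\xi\in\partial\Omega$ with $B_\rho(x)\subset B_{5\rho}(\xi)$. The maximum $m$ of $|G_\mu g|$ is still attained in $\overline{B_\rho(x)}$. By \eqref{eq:KS} at $\xi$ with radii $5\rho$ and $K\rho$, we have $m\le CK^{-\gamma_1}(m+K^2\rho^2\|g\|)$. Fixing $K$ large gives $m\le C\rho^2\|g\|$, and we integrate in $\mu$ as before.

\item \emph{The regularization in \eqref{eq:piece} must vanish outside $\Omega$.} With $t=\eps\rho$, use
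\[
\tilde g=\sign(g*\varphi_t)\,\big(|g*\varphi_t|-t^\sigma[g]_\sigma\big)^+.
\]
This function vanishes wherever $g$ does. It satisfies $\|g-\tilde g\|\le2t^\sigma[g]_\sigma$ and $[\tilde g]_\alpha\le[g*\varphi_t]_\alpha\le Ct^{\sigma-\alpha}[g]_\sigma$.
\end{enumerate}

With these changes, Lemma \ref{lem:bootstrap} gives $\gamma_*\ge\beta$. The argument that follows it gives $\theta\in(0,1)$, $R_0>0$ and $\gamma>\beta$ such that $\osc_{B_{\theta R}(x)}h\le\theta^\gamma\|h\|_{\Omega_R(x)}$ for all $x\in\overline\Omega$, all $R\le R_0$, and all $h$ that are $L$-harmonic in $\Omega_R(x)$. Iterating by means of (ii), we obtain \eqref{eq:H} on all of $\overline\Omega$. Hence $\min_{\overline\Omega}\gamma_L>\beta$.\qed

\end{document}
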